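\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{t:rank}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title{On generating sets with polynomial geodesic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65}
\keywords{Geodesic growth; virtually abelian group; word metric.}

\begin{abstract}
Bridson, Burillo, Elder and \v Suni\'c proved that a finitely generated group
has polynomial geodesic growth, for a suitable choice of generators, whenever
the conjugates of a single element generate an abelian subgroup of finite
index. We give a short proof that uses only the triangle inequality and
division with remainder. A small addition to the argument shows that the degree
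of growth can be made at most $8d+3$, where $d$ is the rank of the abelian
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The geodesic growth function of a finitely generated group counts shortest
words, where the volume growth function counts the elements they represent. The
former dominates the latter, so by Gromov's theorem~\cite{Gromov} it can be
polynomial only for virtually nilpotent groups. Even among virtually abelian
groups, polynomial geodesic growth depends on both the group and the generators.
The aim of this note is to give a simple proof of the following theorem of
Bridson, Burillo, Elder and \v Suni\'c \cite[Theorem~1]{BBES}.

\begin{theorem}[Main Theorem]\label{t:main}
Suppose that $G$ is a finitely generated group and that the normal closure $A$
of some element $x\in G$ is abelian and has finite index. Then $G$ has
polynomial geodesic growth with respect to some finite symmetric generating set.
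\end{theorem}

The strategy of \cite{BBES}, which we keep, is to adjoin a large power $y$ of
$x$ to a generating set and to show that a geodesic has boundedly many letters
other than $y^{\pm1}$. There the bound is reached in several stages. One makes
$A$ torsion-free and builds a conjugation-invariant generating set for it.
Lattice estimates in Euclidean space show that only finitely many words in these
generators remain efficient once large powers are available. Finally, geodesics
are put into a standard form by rewriting moves and a pigeonhole argument.

Later work has gone in more general directions. Building on Benson's normal
forms~\cite{Benson}, Bishop~\cite{Bishop} showed that the geodesic growth of a
virtually abelian group is always polynomial or exponential. Bishop and
Elder~\cite{BE} obtained polynomial geodesic growth in a virtually Heisenberg
group, by translating words into a subgroup of finite index and spelling the
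result with few syllables. Bodart \cite[Theorem~1 and Corollary~2]{Bodart} gave
a criterion for virtually nilpotent groups that yields a second proof of
Theorem~\ref{t:main}, and his argument is the closest to ours. He decomposes
paths in a Schreier graph into simple cycles, obtains from these a weighted
metric on a subgroup and a polytope, and shows that subwords badly placed with
respect to the facets each waste a definite amount of length.

We also measure wasted length, but with a function that is defined before the
generators are chosen: the number of conjugates of $x^{\pm1}$ needed to reach an
element from a coset representative. It is then easy to arrange that $y^{\pm1}$
increases this function by at most $2L$ and every other letter by at most $L$.
Every element can be reached at the full speed $2L$, up to a bounded delay, so a
geodesic can afford only boundedly many slow letters. No convex geometry,
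decomposition into cycles, or rearrangement of geodesics is required, and
torsion needs no separate treatment.

Section~\ref{s:defn} fixes notation and contains the count of words with few
slow letters. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, with the
explicit degree bound $8[G:A]+3$. The proof relies on none of the results
mentioned above. In Section~\ref{s:rank}, which is not needed for the Main
Theorem, we replace the index by the rank.

\begin{theorem}\label{t:rank}
In the setting of Theorem~\ref{t:main}, let $d$ be the torsion-free rank of $A$.
Then the geodesic growth of $G$ is $O(n^{8d+3})$ for some finite symmetric
generating set.
\end{theorem}

Since $G$ contains $\ZZ^d$, volume growth gives a lower bound of order $n^d$ for
every finite generating set. Thus the least attainable degree lies between $d$
and $8d+3$.

\section{Definitions and an elementary count}\label{s:defn}

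Let $X=X^{-1}$ be a finite generating subset of a group $G$, and write $|g|_X$
for the length of a shortest word over $X$ representing $g$. It is harmless to
allow $1\in X$, since this letter never occurs in a shortest word.

\begin{definition}
A word of length $n$ over $X$ is \emph{geodesic} if the element $g$ that it
represents has $|g|_X=n$. We write $\Gamma_{G,X}(n)$ for the number of geodesic
words of length at most $n$. The geodesic growth is \emph{polynomial} if
$\Gamma_{G,X}(n)=O(n^c)$ for some $c$.
\end{definition}

The next observation is the ``dominating generator'' lemma of
\cite[Section~5]{BBES}. We include its proof.

\begin{lemma}\label{l:count}
Let $y\in X$. If every geodesic word has at most $M$ letters other than
$y^{\pm1}$, then $\Gamma_{G,X}(n)=O(n^{M+1})$.
\end{lemma}

\begin{proof}
A geodesic word is freely reduced. If its length is at most $n$, it can
therefore be written $y^{n_0}s_1y^{n_1}\cdots s_my^{n_m}$ with $m\le M$,
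$s_i\in X$ and $|n_i|\le n$. There are at most $(M+1)|X|^M(2n+1)^{M+1}$ such
words.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

Let $R=\{r_1,\dots,r_l\}$ be a set of coset representatives for $A$ in $G$, with
$r_1=1$, and put $x_i=r_ixr_i^{-1}$. As $A$ centralizes $x$, every conjugate of
$x$ is one of the $x_i$. These commute and generate $A$, so each $g\in G$ has an
expression
\begin{equation}\label{e:form}
 g=x_1^{k_1}\cdots x_l^{k_l}\,r \qquad (k_i\in\ZZ,\ r\in R).
\end{equation}
Define the \emph{weight} $\|g\|$ to be the least value of $|k_1|+\dots+|k_l|$
over all such expressions. Note that $\|1\|=0$, and that $r_ix^j=x_i^jr_i$ gives
\begin{equation}\label{e:power}
 \|rx^j\|\le |j| \qquad (r\in R,\ j\in\ZZ).
\end{equation}

\begin{lemma}[Speed limit]\label{l:speed}
For all $g,h\in G$ we have $\|gh\|\le\|g\|+\max_{r\in R}\|rh\|$.
\end{lemma}

\begin{proof}
Write $g=x_1^{k_1}\cdots x_l^{k_l}r$ and then
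$rh=x_1^{j_1}\cdots x_l^{j_l}r'$, choosing expressions that realize the weights.
Then $gh=x_1^{k_1+j_1}\cdots x_l^{k_l+j_l}r'$, so $\|gh\|\le\|g\|+\|rh\|$.
\end{proof}

\subsection*{Proof of the Main Theorem}
Take any finite symmetric generating set $S$ of $G$ that contains $R$, and an
integer $L\ge1$ such that $\|rs\|\le L$ for all $r\in R$ and $s\in S$. Set
\[
 y=x^{2L},\qquad X=S\cup\{x^j : |j|\le L\}\cup\{y,y^{-1}\}.
\]
Consider a geodesic word of length $n$ over $X$ that represents $g$ and has $m$
letters other than $y^{\pm1}$. We estimate $\|g\|$ from both sides.

Read the word from left to right. By Lemma~\ref{l:speed}, inequality
\eqref{e:power} and the choice of $L$, each letter $y^{\pm1}$ increases the
weight by at most $2L$, and each other letter increases it by at most $L$. Hence
\begin{equation}\label{e:slow}
 \|g\|\le 2L(n-m)+Lm.
\end{equation}

On the other hand, dividing an integer $k$ by $2L$ and rounding towards zero
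gives $k=2Lq+e+e'$ with $|q|\le |k|/(2L)$ and $|e|,|e'|\le L$. Thus
\begin{equation}\label{e:spell}
 x_i^k=r_i\,y^q\,x^e\,x^{e'}\,r_i^{-1},
 \qquad\text{and so}\qquad |x_i^k|_X\le\frac{|k|}{2L}+4.
\end{equation}
Apply this to the $l$ powers in an expression \eqref{e:form} that realizes
$\|g\|$, and spend one more letter on $r$. We obtain
\begin{equation}\label{e:fast}
 n=|g|_X\le\frac{\|g\|}{2L}+4l+1.
\end{equation}

Together, \eqref{e:slow} and \eqref{e:fast} give $n\le n-m/2+4l+1$, that is,
$m\le 8l+2$. By Lemma~\ref{l:count}, $\Gamma_{G,X}(n)=O(n^{8l+3})$. \qed

\section{The degree of growth}\label{s:rank}

The index $l$ entered the degree only as the number of powers to be spelled in
\eqref{e:fast}. We now show that at most $d$ of these powers need be large. This
is a statement of Carath\'eodory type, and the device of perturbing a
lexicographically extreme optimum is borrowed from integer programming
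(cf.~\cite{ADEOW}). We retain the notation of Section~\ref{s:main}.

\begin{lemma}[Few large exponents]\label{l:few}
There is a constant $B$ such that every $g\in G$ has an expression
\eqref{e:form} that realizes $\|g\|$ and has $|k_i|>B$ for at most $d$
indices $i$.
\end{lemma}

\begin{proof}
Since $A$ has rank $d$, for each set $I\subseteq\{1,\dots,l\}$ of size $d+1$ we
can fix a non-zero vector $z^I\in\ZZ^l$, supported on $I$, with
$\prod_i x_i^{z^I_i}=1$. Let $B\ge0$ bound the absolute values of the entries of
all these vectors.

Among the finitely many exponent vectors that realize $\|g\|$, let $k$ be the
lexicographically greatest. Suppose that $|k_i|>B$ for all $i$ in some set $I$
of size $d+1$, and put $z=z^I$. Both $k+z$ and $k-z$ are exponent vectors
for $g$. For every $i$ we have $|z_i|\le|k_i|$, and hence
$|k_i+z_i|+|k_i-z_i|=2|k_i|$. Summing over $i$ and using the minimality of
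$\|g\|$, we see that both $k+z$ and $k-z$ realize $\|g\|$. One of them is
lexicographically greater than $k$, which is a contradiction.
\end{proof}

\begin{restated}
In the setting of Theorem~\ref{t:main}, let $d$ be the torsion-free rank of $A$.
Then the geodesic growth of $G$ is $O(n^{8d+3})$ for some finite symmetric
generating set.
\end{restated}

\begin{proof}
Only finitely many elements have weight at most $lB$. Include them all in $S$,
and then choose $L$ and $X$ as in Section~\ref{s:main}. Lemma~\ref{l:few}
allows us to write any $g\in G$ as
\[
 g=\Bigl(\prod_{i\in J}x_i^{k_i}\Bigr)s,
 \qquad |J|\le d,\qquad \sum_{i\in J}|k_i|\le\|g\|,
\]
where $s$, the product of the remaining powers and $r$, has weight at most $lB$
and so lies in $S$. By \eqref{e:spell}, inequality \eqref{e:fast} now holds
with $d$ in place of $l$. Combining it with \eqref{e:slow} gives $m\le 8d+2$,
and Lemma~\ref{l:count} applies.
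\end{proof}

\end{document}
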